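# Sharp stability thresholds for topological textures in the classical 2D Heisenberg lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the square-lattice Heisenberg ferromagnet with weak easy-axis anisotropy $K$ has precessing skyrmions of every charge $\nu\ge1$ that are stable against arbitrary perturbations. We also find the exact small-$K$ asymptotics of their phase boundary. The threshold number of bound magnons is $\pi(6K)^{-1/2}\ln(1/K)$ for $\nu=1$ and $n_\nu K^{-1/2}$ for $\nu\ge2$, with $n_\nu$ in closed form. It therefore diverges for all charges, whereas a variational calculation had predicted a finite limit for $\nu\ge3$. For $\nu\ge2$ the threshold is set by a mode that breaks circular symmetry. The threshold energy per unit charge is lowest at $\nu=3$.

## I. Introduction

The isotropic continuum ferromagnet in two dimensions has Belavin–Polyakov (BP) solitons, whose energy depends only on their topological charge $\nu$ [1]. Uniaxial anisotropy lifts this degeneracy. Skyrmions then survive as precessing states, held up by conservation of the number $N$ of bound magnons [2]. Gustafson and Shatah proved existence and stability of such continuum solitons within the equivariant class [3].

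A lattice also lifts the degeneracy. It lowers the energy of small skyrmions and drives their collapse [4,5]. Ivanov et al. [6] found, numerically and variationally, that a precessing lattice skyrmion is stable only above a threshold $N_{\rm cr}$. Galkina, Kirichenko, Ivanov and Stephanovich [7] extended this to higher charges, using a circularly symmetric trial function in a fourth-order gradient expansion. They concluded that $N_{\rm cr}\propto K^{-1/2}$ for $\nu=1,2$, that $N_{\rm cr}$ stays finite as $K\to0$ for $\nu\ge3$, and that the energy per charge is lowest at $\nu=2$ or $3$. Such a calculation does not establish a solution of the lattice equations, and it cannot detect changes of shape, such as splitting.

Here we treat the lattice Hamiltonian itself, with no ansatz and with all perturbations allowed. We prove existence and stability for every charge, and we obtain matching upper and lower bounds for the thresholds at weak anisotropy. The reduction to a finite-dimensional problem on BP maps follows an idea used for static continuum skyrmions in Refs. [8,9].

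## II. Model and classification of solitons

We measure energy in $JS^2$, length in lattice constants and magnon number in $S$. For unit vectors $m_n$, $n\in\mathbb Z^2$, the model of Ref. [7] is, up to a constant,

$$H=\frac12\sum_b|\nabla_bm|^2+\frac\kappa2\sum_b(\nabla_bm^z)^2+K\sum_n\sin^2\theta_n,\qquad N=\sum_n(1-m^z_n).\tag{1}$$

Here $\nabla_b$ is the difference across the bond $b$, $m^z=\cos\theta$, and $K=K_{\rm eff}/J$. The range $0\le\kappa\le K/2$ covers every mixture of single-ion and exchange anisotropy.

Let $e$ be the easy direction. The phase space consists of the configurations with $N=\frac12\|m-e\|_{\ell^2}^2<\infty$, with the $\ell^2$ distance. The lattice Landau–Lifshitz flow is global on this space and conserves $H$ and $N$.

As in Ref. [7], a *stable soliton* is a local minimizer of $H$ at fixed $N$. If it is not collinear, it is a critical point of $H-\omega N$ and precesses about $e$ with frequency $\omega$. When all bond angles are small, its charge is the degree of its normalized piecewise affine interpolation.

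Let $U_0$ be the circular BP soliton $\tan(\theta/2)=r^{-\nu}$, $\varphi=\nu\chi$, where $r,\chi$ are polar coordinates. We call $m$ a *$\delta$-ring* if, after a rotation about $e$, there are $R\ge1/\delta$ and $x_0\in\mathbb R^2$ with

$$\sup_n\big|m_n-U_0\big((n-x_0)/R\big)\big|\le\delta,\qquad H(m)\le4\pi\nu+\delta .$$

No symmetry of $m$ is assumed.

Put $T_2=2$ and $T_\nu=1+\dfrac{\nu^3\sin(2\pi/\nu)}{\pi(\nu^2-1)}$ for $\nu\ge3$. For $\nu\geq2$ define

$$n_\nu=\frac{\pi^2}{\sin(\pi/\nu)}\sqrt{\frac{(\nu^2-1)T_\nu}{3}},\qquad c_\nu=\frac{2n_\nu}{\nu^2}\Big(1-\frac1{T_\nu}\Big).\tag{2}$$

The thresholds will be

$$N_1^*=\frac{\pi\ln(1/K)}{\sqrt{6K}},\quad \Delta^*_1=2KN_1^*;\qquad N_\nu^*=\frac{n_\nu}{\sqrt K},\quad\Delta_\nu^*=c_\nu\sqrt K\quad(\nu\ge2).\tag{3}$$

**Theorem 1.** Fix $\nu\ge1$ and $\gamma>0$. There is $c>0$ with the following property. If $0<K\le c$ and $(1+\gamma)N_\nu^*\le N\le c/K$, there is a nonempty set $\mathcal G$ of stable solitons with charge $\nu$ and magnon number $N$. This set is orbitally stable: solutions that start close enough to $\mathcal G$ in $\ell^2$ stay close to it for all time.

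**Theorem 2.** Let $N_{\rm cr}$ and $\mathcal E_{\rm cr}$ be the infima of $N$ and $H/\nu$ over stable $\delta$-rings of charge $\nu$. For each $\gamma>0$, if $\delta$ is small enough and $0<K\le K_0(\nu,\gamma,\delta)$, then

$$\Big|\frac{N_{\rm cr}}{N_\nu^*}-1\Big|\le\gamma,\qquad\Big|\frac{\mathcal E_{\rm cr}-4\pi}{\Delta^*_\nu}-1\Big|\le\gamma .$$

At $K=0$ there is no stable $\delta$-ring for small $\delta$. Moreover, $c_3<c_\nu$ for every $\nu\ge2$ other than $3$.

## III. Structure and stability of the skyrmions

### A. Scaling and the lattice correction

Given $R$ and $x_0$, set

$$x=\frac{n-x_0}R,\qquad\epsilon=\frac1R,\qquad\eta=KR^2,\qquad\tau=\frac{\epsilon^2}\eta .$$

Write $\int_\epsilon=\epsilon^2\sum_n$, and let $\Delta_\epsilon$ be the lattice Laplacian in $x$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\rho=\langle x\rangle^{-4}$. All estimates are uniform in $x_0$ and $\kappa$. Define

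$$D=\tfrac12\sum_b|\nabla_bm|^2,\qquad\mathcal N=\int_\epsilon(1-m^z)=\epsilon^2N,\qquad\mathcal V=\int_\epsilon(1-m^z)^2 .$$

At fixed $N$ we may replace $H$ by

$$\tilde H=H-2KN=D+\frac\kappa2\sum_b(\nabla_bm^z)^2-\eta\mathcal V,\qquad\kappa\le\eta\epsilon^2/2.\tag{4}$$

Use the coordinate $w=\tan(\theta/2)e^{-i\varphi}$ and $z=x_1+ix_2$. The BP maps near $U_0$ are $w=w_\infty+q(z)/p(z)$, with $p$ monic of degree $\nu$ and $\deg q\le\nu-1$. We denote them by $U_a$, where the small vector $a\in\mathbb R^{4\nu+2}$ is the deviation of the coefficients from those of $U_0$. These maps are smooth on the Riemann sphere, so $|\partial_a^\alpha\nabla^jU_a|\le C\langle x\rangle^{-1-j}$ for $j\ge1$.

Expand about the bond midpoints and use Poisson summation. This gives

$$D(U_a)=4\pi\nu-\epsilon^2\mathcal W(U_a)+O(\epsilon^4),\qquad\mathcal W=\frac1{24}\sum_i\int|\partial_i^2U_a|^2,\tag{5}$$

$$-\Delta_\epsilon U_a=|\nabla U_a|^2U_a+r_a,\qquad r_a=O(\epsilon^2\rho).\tag{6}$$

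Both estimates also hold for derivatives in $a$.

The functional $\mathcal W$ appears in Refs. [4,6]. On BP maps it is rotation invariant. Indeed, with $\partial=\partial/\partial z$,

$$\sum_i|\partial_i^2U|^2=4|\partial^2U|^2+8|\partial\bar\partial U|^2+4\,{\rm Re}\,(\partial^2U\cdot\partial^2U).$$

Conformality makes $\partial^2U$ parallel to the null vector $\partial U$, so the last term vanishes. Integration by parts then gives

$$\mathcal W=\frac1{32}\int|\Delta U|^2=2\int\frac{|w'|^4}{(1+|w|^2)^4}.$$

### B. The reduced energy

For BP maps, $\mathcal N$ and $\mathcal V$ denote integrals, and the subscript $0$ refers to $U_0$. A BP map has finite $\mathcal N$ exactly when $w_\infty=0$ and $\deg q\le\nu-2$. For $\nu\ge2$, call this parameter subspace $P$. Set

$$F_\tau=\tau\mathcal W+\mathcal V,\qquad\tau_1=6,\qquad\tau_\nu=\frac{12}{\nu^2(\nu^2-1)T_\nu}\quad(\nu\ge2).$$

For $\nu=1$ we have $\mathcal V_0=4\pi$ and $\mathcal W_0=2\pi/3$, so $\tau_1=\mathcal V_0/\mathcal W_0$.

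**Lemma 1.** Let $\nu\ge2$. Then $\tau_\nu<\mathcal V_0/\mathcal W_0$ and $n_\nu=\mathcal N_0/\sqrt{\tau_\nu}$. In addition:

(a) Let $\tau'<\tau_\nu$. There is a neighborhood of $U_0$ in $P$ on which, for all $0\le\tau\le\tau'$, the only maximizers of $F_\tau$ under $\mathcal N\le\mathcal N_0$ are the translates and rotations of $U_0$.

(b) If $G=F_\tau-\mu\mathcal N$ is stationary at $U_0$ and its Hessian is nonpositive on $\ker d\mathcal N$, then $\tau\le\tau_\nu$.

*Proof.* Take $q(0)=1$ and write $w=z^{-\nu}e^{-\nu\xi}$, where $\nu\xi=\ln(p/z^\nu)-\ln q$. To first order, $\xi=\sum\alpha_kz^k$ with $-\nu\le k\le\nu-2$ and $k\ne0$. These variations and the phase of $q$ span $\ker d\mathcal N$. No order of the expansion of $\xi$ has a constant term, so terms linear in $\xi$ vanish on angular integration.

With $l=\ln|z|$, each of $\mathcal N,\mathcal V,\mathcal W$ has the form

$$\int|z|^{-j}|1+z\xi'|^j\,g(l+{\rm Re}\,\xi)\,d^2z .$$

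For $\mathcal N$, $j=0$ and $g=2/(1+e^{2\nu l})$. For $\mathcal V$, this $g$ is squared. For $\mathcal W$, $j=4$ and $g=2\nu^4(2\cosh\nu l)^{-4}$.

Differentiate under the integral, integrate over the angle, and integrate by parts in $l$. The quadratic part is

$$\sum_k(k+1)^2M_k|\alpha_k|^2+M_0\sum_{k\ge1}(2-jk^2)\,{\rm Re}\,\alpha_k\alpha_{-k},\qquad M_k=\int g\,|z|^{2k-j}d^2z .$$

For $j=0$ and $k<0$, the product $(2k+2)^2M_k$ stands for the convergent integral $\int g''|z|^{2k}d^2z$. It is given by analytic continuation in $k$ and vanishes at $k=-1$.

Introduce

$$\sigma(y)=\frac{\pi y}{\sin\pi y}=\prod_{n\ge1}\Big(1-\frac{y^2}{n^2}\Big)^{-1},\qquad f(y)=(1-y^2)\sigma(y),$$

and write $\sigma_k=\sigma(k/\nu)$, $f_k=f(k/\nu)$. The moments $M_k$ are beta integrals:

$$\mathcal N_k=\frac{2\pi\sigma_{k+1}}{k+1},\qquad\mathcal V_k=2\Big(1-\frac{k+1}\nu\Big)\mathcal N_k,\qquad\mathcal W_k=\frac{\pi\nu^3}3f_{k-1}.\tag{7}$$

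Put $T=12/[\tau\nu^2(\nu^2-1)]$. Stationarity under dilation gives

$$\mu=\frac{\mathcal V_0-\tau\mathcal W_0}{\mathcal N_0}=\frac2\nu\Big(\nu-1-\frac1T\Big),$$

which is positive for $T>1$. This and (7) give the first two assertions.

With $b_k=(k+1)\alpha_k$, the quadratic part $G_2$ of $G$ satisfies

$$-\frac{G_2}{\tau\mathcal W_0}=\sum_{k=1}^{\nu-2}A_k|b_k|^2+\sum_{k=2}^{\nu}B_k|b_{-k}|^2-4\sum_{k=2}^{\nu-2}{\rm Re}\,b_kb_{-k},\tag{8}$$

$$A_k=\frac{kT-1}{k+1}\hat\sigma_{k+1}-\hat f_{k-1},\qquad B_k=\frac{kT+1}{k-1}\hat\sigma_{k-1}-\hat f_{k+1},$$

where $\hat\sigma_k=\sigma_k/\sigma_1$ and $\hat f_k=f_k/f_1$. The translation $\alpha_{-1}$ has dropped out. Every $A_k$ and $B_k$ increases with $T$. We claim that (8) is positive definite for $T>T_\nu$ and has a negative direction for $T<T_\nu$.

For $\nu=2$ the only coefficient is $B_2=2T-4$, and the claim follows. For $\nu\ge3$, $A_1$ changes sign at

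$$T=1+2\vartheta=T_\nu,\qquad\vartheta=\frac1{\sigma_2(1-\nu^{-2})}=\frac{\cos(\pi/\nu)}{f_1}.$$

It remains to show that all other blocks are positive at $T=T_\nu$.

*The unpaired modes $k=\nu-1,\nu$.* The factor $\hat\sigma_{k-1}/(k-1)$ equals $1$ for $k=\nu$. For $k=\nu-1$ it equals $1$ if $\nu=3$ and is at least $1/2$ otherwise. Also $\hat f_\nu\le2$ and $\hat f_{\nu+1}\le f(4/3)<4$. Since $T>1$, both $B_{\nu-1}$ and $B_\nu$ are positive.

*The pairs $2\le k\le\nu-2$.* Here $\nu\ge4$, so $0.6<1/\sigma_2\le\vartheta\le\cos(\pi/\nu)$. The series $\ln\sigma(y)=\sum_n\zeta(2n)y^{2n}/n$ gives, term by term,

$$\sigma_{k+1}/\sigma_{k-1}\ge\sigma_2^2\ge\vartheta^{-2},\qquad\hat\sigma_{k-1}-1\ge1.64\,k(k-2)/\nu^2 .$$

Using $\hat f_{k-1}\le\hat\sigma_{k-1}$ and $kT-1\ge(3k-1)\vartheta$, we obtain

$$A_k\ge\frac{3k-1}{(k+1)\vartheta}-1\ge\frac{2(k-1)}{(k+1)\vartheta}.$$

For $B_k$ we have the identity

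$$B_k-\frac{2(k+1)\vartheta}{k-1}=\frac{k+1+2k\vartheta}{k-1}(\hat\sigma_{k-1}-1)+\frac{2(1-\vartheta)}{k-1}-(\hat f_{k+1}-1).$$

The function $f$ is convex in $y^2$, with $f(0)=1$ and $f(1)=2$. Hence $\hat f_{k+1}-1\le(k+1)^2/\nu^2$. For $k=2$, the middle term is at least $2(1-\cos(\pi/\nu))>9/\nu^2$. For $k\ge3$, the first term is at least $0.82\,k(2.2k+1)/\nu^2>(k+1)^2/\nu^2$. The right side is therefore positive in both cases. Thus $A_kB_k>4$, which proves the claim.

Part (b) follows at once. For (a), fix the translation and the phase. A negative definite Hessian and a positive multiplier give a strict constrained local maximum at $\tau=\tau'$. The same holds at $\tau=0$, where $G_2=-\frac2\nu\sum k\mathcal N_k|b_k|^2$. Since $F_\tau$ is affine in $\tau$, one neighborhood serves for all intermediate values. ∎

### C. Estimates on the lattice

For a lattice field $v$ put

$$\|v\|_\rho^2=\int_\epsilon\rho|v|^2,\qquad\|v\|^2=\sum_b|\nabla_bv|^2+\|v\|_\rho^2 .$$

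Let $\tilde v$ be its affine interpolation on right triangles. Then $\int|\nabla\tilde v|^2=\sum_b|\nabla_bv|^2$, and $\|v\|$ is equivalent to the $H^1$ norm of $\tilde v$ on the Riemann sphere. Bounded sequences are therefore precompact in $L^2(\rho\,dx)$.

If $m=U_a+v$ has unit length, then $U_a\cdot v=-|v|^2/2$. So (6) gives the exact identity

$$D(m)=D(U_a)+\tfrac12Q_a(v)+\int_\epsilon r_a\cdot v,\qquad Q_a(v)=\sum_b|\nabla_bv|^2-\int_\epsilon|\nabla U_a|^2|v|^2.\tag{9}$$

We use the known nondegeneracy of BP maps [10]. On $H^1$ fields tangent to $U_0$, the form $\int|\nabla\psi|^2-|\nabla U_0|^2|\psi|^2$ is nonnegative. Its kernel is spanned by the $4\nu+2$ fields $\partial_aU_a|_{a=0}$.

**Lemma 2.** If $\epsilon$ and $\|m-U_0\|$ are small, then $m=U_a+v$ with

$$|a|+\|v\|\le C\|m-U_0\|,\qquad\int_\epsilon\rho\,v\cdot\partial_aU_a=0,\qquad Q_a(v)\ge c\|v\|^2 .$$

*Proof.* Choose $a$ to minimize $\|m-U_a\|_\rho$. The first two assertions follow because $a\mapsto U_a$ is an embedding.

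Suppose the third fails along a sequence with $\epsilon,a,\|v\|\to0$. Let $\psi$ be a weak limit of $\tilde v/\|v\|$. It is tangent to $U_0$, because $U_a\cdot v=-|v|^2/2$. It is orthogonal to the kernel, and the continuum form is nonpositive on it. Hence $\psi=0$. Then $\|v\|_\rho/\|v\|\to0$, so $Q_a(v)/\|v\|^2\to1$, a contradiction. ∎

From now on we use this decomposition and write $h=\|v\|$.

**Lemma 3.** Let $y=v+U_a(\infty)-e$. Then

$$\int_\epsilon|y|^4\le C(1+\mathcal N)h^2.\tag{10}$$

If $\nu=1$ and $\varrho=|q|/(1+|w_\infty|^2)$, then for every $\ell\ge2$

$$\sqrt{2\mathcal N}\ge\varrho\sqrt{8\pi\ln\ell}-C-\ell h.\tag{11}$$

*Proof.* We have $m-e=y+O(\langle x\rangle^{-1})$. So the set $\{|\tilde y|>s\}$ has area at most $C(1+\mathcal N)/s^2$. The inequality $\|u\|_4^4\le C\|u\|_{L^{2,\infty}}^2\|\nabla u\|_2^2$ of Ref. [11] now gives (10).

For (11), project $\tilde m-e$ onto the first angular harmonics in $1<|x|<\ell$. The contribution of $U_a$ has modulus $2\varrho/|x|+O(|x|^{-2})$. The contribution of $\tilde v$ has $L^2$ norm at most $\ell h$. Finally, $\int|\tilde m-e|^2\le2\mathcal N$. ∎

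By (10),

$$\eta\mathcal V\le C\eta+C\eta(1+\mathcal N)h^2.\tag{12}$$

Suppose now that $\epsilon,\eta,\eta\mathcal N,h\to0$ and $U_a\to U$, with $U(\infty)=e$. Use local convergence on a large disk and (10) outside it. For any continuous $\phi$ this yields

$$\eta\int_\epsilon(1-m^z)^2\phi(m^z)=\eta\int(1-U^z)^2\phi(U^z)+o(\eta+h^2).\tag{13}$$

A precessing soliton is a critical point of $L=\tilde H+\lambda\mathcal N$, where $\lambda=(2K-\omega)R^2$. With $\Gamma(m)=-m\cdot\Delta_\epsilon m$, its equation is

$$-\Delta_\epsilon m=\Gamma(m)m+\Xi,\qquad\Xi=\big[\lambda-2\eta(1-m^z)+\kappa\Delta_\epsilon m^z\big](e-m^zm).\tag{14}$$

By (4), $|\Xi|\le|\lambda|+8\eta$.

A lattice has no dilations, so the usual virial argument is unavailable. We use instead a conformal motion of the spin sphere, a classical device for harmonic maps [12]. A bar denotes the average over the two ends of a bond.

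**Lemma 4.** Along a sequence of solutions of (14) with $\epsilon,\eta,\eta\mathcal N,h,a\to0$,

$$\lambda\int_\epsilon\sin^2\theta+\sum_b\bar m^z|\nabla_bv|^2=\frac2\nu(\eta\mathcal V_0-\epsilon^2\mathcal W_0)+O(h\|v\|_\rho)+o(\eta+\epsilon^2+h^2).\tag{15}$$

*Proof.* Sum the $z$ component of (14). With $X(m)=\sum_b\bar m^z|\nabla_bm|^2$, we get

$$\lambda\int_\epsilon\sin^2\theta+X(m)=2\eta\int_\epsilon(1-m^z)\sin^2\theta+O(\kappa).$$

The field $e-m^zm$ generates the flow $w\mapsto e^{-s}w$, which multiplies the radius of $U_0$ by $e^{-s/\nu}$. Along this flow, $\mathcal V$ has derivative $-2\int(1-U^z)\sin^2\theta$ and $D(U_a)$ has derivative $-X(U_a)$. By (13), the right side above is $2\eta\mathcal V_0/\nu+o(\eta+h^2)$. By (5), $X(U_a)=2\epsilon^2\mathcal W_0/\nu+o(\epsilon^2)$.

Write $U=U_a$ and expand the cubic polynomial $X(U+v)$. Its linear part is

$$\int_\epsilon v\cdot\big[|\nabla U|^2e-2\,{\rm div}(U^z\nabla U)+O(\epsilon^2\rho)\big].$$

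Conformality gives $\nabla U^z\cdot\nabla U=\frac12|\nabla U|^2(e-U^zU)$. The bracket therefore equals $3U^z|\nabla U|^2U+O(\epsilon^2\rho)$, and the linear part is $O(\|v\|_\rho^2+\epsilon^2\|v\|_\rho)$. The remaining terms are $\sum_b\bar m^z|\nabla_bv|^2$ and $2\sum_b\bar v^z\,\nabla_bU\cdot\nabla_bv=O(h\|v\|_\rho)$. ∎

### D. Proof of Theorem 1

Choose $R$ so that $\epsilon^2N=n$, where

$$n=\mathcal N_0\quad(\nu\ge2),\qquad n=2\pi\ln(1/\eta)\quad(\nu=1).$$

Then $KN=\eta n$. The hypotheses give $\tau\le\tau'$ for a fixed $\tau'<\tau_\nu$. They also make $\epsilon$, $\eta$ and $\eta n$ small when $c$ is small.

Let $d(m)$ be the infimum of $\|m-U_0\|$ over centers and over rotations about $e$. Fix $\delta_1$ small enough for Lemmas 1 and 2. We minimize $\tilde H$ over

$$\mathcal B=\{d\le\delta_1,\ \mathcal N\le n\},$$

and call the set of minimizers $\mathcal G$. Steps 1, 3 and 4 concern an arbitrary sequence of parameters with $\eta\to0$ and $\tau$ convergent. Their conclusions then hold for all small $c$.

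*1. Upper bound.* Sample the circular BP soliton of radius $\varrho$ slightly below $1$. For $\nu\ge2$ it has $\mathcal N\to\varrho^2\mathcal N_0<n$.

For $\nu=1$, also cut off $w$ smoothly at $|x|\sim M\eta^{-1/2}$. Then $\mathcal N=2\pi\varrho^2\ln(1/\eta)+O_M(1)<n$. By (9), the cutoff costs at most $C\eta/M^2+o(\eta)$.

Letting $M\to\infty$ and $\varrho\to1$ gives

$$\inf_{\mathcal B}\tilde H\le4\pi\nu-\eta F_\tau(U_0)+o(\eta).\tag{16}$$

*2. Attainment.* Fix the parameters. Take $m^i$ with $d(m^i)\le\delta_1$, $\limsup\mathcal N(m^i)\le n$ and $\tilde H(m^i)\to\inf_{\mathcal B}\tilde H$. After lattice translations the centers are bounded, and a subsequence converges pointwise to some $m$. Fatou's lemma gives $m\in\mathcal B$.

Put $u^i=m^i-m$, and note that $\mathcal V=\frac14\int_\epsilon|m-e|^4$. Brezis–Lieb splitting and Ladyzhenskaya's inequality give

$$\tilde H(m^i)\ge\tilde H(m)+\big(\tfrac12-C\eta n\big)\sum_b|\nabla_bu^i|^2+o(1).$$

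Hence $m\in\mathcal G$.

*3. Shape of the minimizers.* Let $m\in\mathcal G$. Equations (5), (9), (12), (16) and Lemma 2 give $h^2\le C\eta$. Pass to a subsequence with $U_a\to U$. By (10), $y\to0$ in $L^4$, so $U(\infty)=e$. Using (13) in place of (12), we now get

$$F_\tau(U)\ge F_\tau(U_0)+c'\limsup h^2/\eta,\qquad c'>0.$$

For $\nu\ge2$, Fatou's lemma gives $\mathcal N(U)\le\mathcal N_0$, so Lemma 1(a) applies. For $\nu=1$, inequality (11) with $\ell=\eta^{-1/2}$ shows that $U$ has radius $\varrho\le1$. In that case $F_\tau=\tau\mathcal W_0\varrho^{-2}+\mathcal V_0\varrho^2$, which is strictly increasing near $\varrho=1$ because $\tau'<6$.

In both cases $U$ is a translate and rotation of $U_0$. Thus $d(m)\to0$, and the constraint $d\le\delta_1$ is inactive. After recentering, $a\to0$, $h^2=o(\eta)$, and equality holds in (16). All bond angles tend to zero, and the normalized interpolation converges to $U_0$ in $H^1$. The charge is therefore $\nu$.

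*4. The magnon number.* A minimizer solves (14), with $\lambda=0$ if $\mathcal N<n$. But (15) gives

$$\lambda\int_\epsilon\sin^2\theta=\frac{2\eta}\nu\big(\mathcal V_0-\tau\mathcal W_0+o(1)\big)>0 .$$

So $\mathcal N=n$, and $m$ is a stable soliton with the prescribed $N$. Its energy is

$$H=4\pi\nu+\eta\big(2n-\mathcal V_0-\tau\mathcal W_0+o(1)\big).\tag{17}$$

*5. Dynamics.* We follow Cazenave and Lions [13]. Suppose that solutions starting arbitrarily close to $\mathcal G$ reach a fixed small distance from it. By conservation of $H$ and $N$, the states at those times form a sequence as in step 2. Its pointwise limit lies in $\mathcal G$ and has $\mathcal N=n$. Hence the norms converge, and the convergence holds in $\ell^2$. This is a contradiction. ∎

## IV. Phase diagram

We now prove Theorem 2. For $\nu\ge2$ put

$$\Phi(\tau)=\tau^{-1/2}(2\mathcal N_0-\mathcal V_0-\tau\mathcal W_0).$$

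This function is decreasing, and $\Phi(\tau_\nu)=\nu c_\nu$. We use repeatedly the identities $\eta=\sqrt{K/\tau}$ and $\sqrt K\,N=\mathcal N/\sqrt\tau$.

### A. Upper bounds

Take the solitons of Theorem 1 with $N=(1+\gamma)N_\nu^*$, and let $K\to0$. Then $\tau$ is bounded below, so $|\nabla_bv|\le h=o(\epsilon)$. The field $\tilde y$ thus has Lipschitz constant $o(1)$ and tends to zero in $L^4$. It follows that it tends to zero uniformly. Hence these solitons are $\delta$-rings for small $K$.

By (17), $H-4\pi\sim2KN$ for $\nu=1$, and $H-4\pi\nu\sim\sqrt K\,\Phi\big(\tau_\nu/(1+\gamma)^2\big)$ for $\nu\ge2$. Since $\gamma$ is arbitrary, both upper bounds follow.

### B. Lower bounds

Consider any sequence of stable $\delta$-rings with $\delta\to0$ and arbitrary $K\ge0$. We pass to subsequences freely.

*1. Smallness.* Apply (9) with $a=0$ to the uniformly small field $m-U_0$. The bound $H\le4\pi\nu+\delta$ gives $\|m-U_0\|\to0$ and $\eta\int_\epsilon\sin^2\theta\to0$. Since $m^z\ge1/2$ for $|x|\ge2$, it follows that $\eta\to0$ and $\eta\mathcal N\to0$. In Lemma 2 we then have $a\to0$, $h\to0$ and $\sup|v|\to0$.

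*2. Sign of $\lambda$.* Far from the soliton, the Hessian of $L$ approaches $-\Delta_\epsilon+\lambda$. If $\lambda<0$, wide distant wave packets span a negative subspace of dimension two. This subspace meets $\ker d\mathcal N$, which contradicts stability. So $\lambda\ge0$.

*3. Size of the remainder.* Put $t^2=h^2+\eta+\epsilon^2$. By (15), $\lambda\le Ct^2$, so $|\Xi|\le Ct^2$. Subtracting (6) from (14) gives

$$-\Delta_\epsilon v=|\nabla U_a|^2v+\big[\Gamma(m)-\Gamma(U_a)\big]m+O(t^2).\tag{18}$$

Test (18) with a smooth compactly supported field $\phi$ tangent to $U_0$. The bracket is $O(h)$ in $L^1_{\rm loc}$, and $m\cdot\phi\to0$ uniformly. So any weak limit of $\tilde v/t$ is a tangent field that solves the linearized equation at $U_0$ in the plane. Since a point has zero capacity, the limit lies in the kernel. It is also orthogonal to the kernel, so it vanishes. Thus $\|v\|_\rho=o(t)$.

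Next test (18) with $\beta^2v$, where the fixed cutoff $\beta$ equals $1$ on $|x|\le3$. This gives

$$\sum_{b\subset\{|x|\le3\}}|\nabla_bv|^2\le C\big(h\|v\|_\rho+h^2\sup|v|+t^2\|v\|_\rho\big)=o(t^2).$$

On all other bonds $\bar m^z\ge1/2$. Therefore (15) becomes

$$\lambda\int_\epsilon\sin^2\theta+\frac{h^2}2+\frac2\nu\epsilon^2\mathcal W_0\le\frac2\nu\eta\mathcal V_0+o(t^2).$$

This is impossible if $K=0$. For $K>0$ it yields

$$\limsup\tau\le\mathcal V_0/\mathcal W_0,\qquad h^2+\lambda\le C\eta,\qquad\|v\|_\rho=o(\sqrt\eta).\tag{19}$$

By (5), (9), (13) and Lemma 2, we also have

$$H\ge4\pi\nu+\eta\big(2\mathcal N-\mathcal V_0-\tau\mathcal W_0-o(1)\big).\tag{20}$$

*4. Charge one.* By (19), $\eta\ge(1-o(1))\sqrt{K/6}$. Inequality (11) with $\ell=\eta^{-1/2}$ gives

$$KN=\eta\mathcal N\ge(2\pi-o(1))\,\eta\ln(1/\eta).$$

The function $\eta\ln(1/\eta)$ is increasing for small $\eta$, so $N\ge(1-o(1))N_1^*$. Since $\mathcal N\to\infty$, (20) gives $H-4\pi\ge(2-o(1))KN$. These are the required bounds.

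*5. Higher charges.* If $\mathcal N\to\infty$, then (19) and (20) show that $\sqrt K\,N$ and $(H-4\pi\nu)/\sqrt K$ both diverge. We may therefore assume that $\mathcal N$ is bounded, $\tau\to\tau_*$ and $\lambda/\eta\to\mu$.

For small $s\in P$, let $O_s(x)$ be the smallest rotation that takes $U_a(x)$ to $U_{a+s}(x)$. Varying $s$ changes $w$ by $O(z^{-2})$. Hence $O_s-I$ and $\nabla O_s$ are $O(\langle x\rangle^{-2})$, together with their $s$ derivatives. So $s\mapsto O_sm$ is a smooth family in phase space. We compute its first two derivatives at $s=0$.

Apply (9) to $O_sm=U_{a+s}+O_sv$. Rotations preserve $|v|$ and $|\nabla_bv|$, so every derivative of $Q_{a+s}(O_sv)$ contains a gradient of $O_s$ or the weight $|\nabla U_{a+s}|^2$. These derivatives are $O(h\|v\|_\rho)$. The derivatives of the last term of (9) are $O(\epsilon^2\|v\|_\rho)$. Both are $o(\eta)$ by (19), and so are the derivatives of the $\kappa$ term.

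In $\mathcal N(O_sm)$ and $\mathcal V(O_sm)$, the differentiated integrands are bounded by $C\langle x\rangle^{-2}(|m-e|+\langle x\rangle^{-2})$. The field $m-e$ is bounded in $L^2$ and converges uniformly. These derivatives therefore converge to those of $\mathcal N(U_s)$ and $\mathcal V(U_s)$.

With (5), we conclude that the first two derivatives of $L(O_sm)/\eta$ converge to those of $-(F_{\tau_*}-\mu\mathcal N)(U_s)$. Stability makes $L(O_sm)$ stationary, with nonnegative Hessian on the kernel of $d_s\mathcal N(O_sm)$. Both conditions pass to the limit, because $d\mathcal N\ne0$ at $U_0$. Lemma 1(b) now gives $\tau_*\le\tau_\nu$.

Finally, $\liminf\mathcal N\ge\mathcal N_0$ by Fatou's lemma. Together with (20), this gives

$$\liminf\sqrt K\,N\ge n_\nu,\qquad\liminf\frac{H-4\pi\nu}{\sqrt K}\ge\Phi(\tau_\nu)=\nu c_\nu .$$

### C. The preferred charge

Formula (2) gives the following values.

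| $\nu$ | 2 | 3 | 4 | 5 | $\nu\to\infty$ |
|---|---|---|---|---|---|
| $T_\nu$ | 2 | 1.930 | 2.358 | 2.577 | 3 |
| $n_\nu$ | 13.96 | 25.86 | 47.93 | 76.24 | $\sim\pi\nu^2$ |
| $c_\nu$ | 3.49 | **2.77** | 3.45 | 3.73 | $4\pi/3$ |

For $\nu\ge4$ we have $T_\nu\ge1+2/\sigma_2\ge1+4/\pi$ and $\sigma_1\sqrt{1-\nu^{-2}}\ge f_1\ge1$. Hence

$$c_\nu=\frac{2\pi}{\sqrt3}\,\sigma_1\sqrt{1-\nu^{-2}}\;\frac{T_\nu-1}{\sqrt{T_\nu}}>3>c_3 .$$

Also $c_2=\pi^2/(2\sqrt2)>c_3$. This completes the proof of Theorem 2. ∎

For $\nu=1$, the ratio $\Delta_1^*/\sqrt K$ diverges logarithmically. So in any fixed finite range of charges that contains $3$, the threshold energy per charge at weak anisotropy is lowest at $\nu=3$ and at no other charge.

## V. Discussion and conclusions

Theorem 1 confirms, for the lattice Hamiltonian, the prediction of Ref. [7] that stable skyrmions of higher charge exist. Theorem 2 changes the weak-anisotropy phase diagram of that work in four ways.

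1. For $\nu\ge3$ the threshold diverges as $K^{-1/2}$. Stable rings near the BP profile do not persist down to a $K$-independent magnon number.
2. For $\nu=1$ the logarithm cannot be dropped. The parametric formulas of Ref. [7] contain it with coefficient about $1.41$, while the exact coefficient is $\pi/\sqrt6\approx1.28$.
3. For $\nu=2$ the coefficient of $K^{-1/2}$ is $\sqrt2\,\pi^2\approx13.96$, against about $15.25$ from the trial function. The threshold energy per charge approaches $4\pi$ from above, so there is no initial dip.
4. The alternative "$\nu=2$ or $3$" is resolved in favor of $\nu=3$. Charge four also lies slightly below charge two.

The mechanism of instability depends on the charge. For $\nu=1$, the threshold is where the precession frequency reaches the magnon gap $2K$, to leading order. For $\nu\ge2$, a shape mode softens first. At $\nu=2$ it is the mode $b_{-2}$, which separates the two unit charges and raises the threshold by a factor $\sqrt2$ over the gap condition $\mu>0$. At every $\nu\ge3$ it is the dipolar mode $b_1$, which makes the ring lopsided. A circularly symmetric ansatz sees neither mode.

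The results have definite limits. They are asymptotic in $K$, and the admissible range of $K$ is neither explicit nor uniform in $\nu$. They do not address the moderate anisotropies plotted in Ref. [7]. The lower bounds concern $\delta$-rings, and they do not exclude stable textures of quite different shape or of lattice size. Below threshold we prove loss of energetic stability, which need not imply a growing linear mode. Finally, orbital stability is proved for the set $\mathcal G$, and we do not decide where its members sit within a lattice cell.
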